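# ACCURACY OF THE CLUSTER APPROACH FOR ISING-TYPE MODELS TO ALL ORDERS IN 1/d

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cluster approximations for the nearest-neighbour Ising ferromagnet with arbitrary spin on the $d$-dimensional hypercubic lattice are proved to be asymptotically exact to all orders in $1/d$. Clusters of at most $L$ links give the equation of state and the site-space correlation functions of any order with error $O(d^{-\lfloor L/2\rfloor-1})$, above, at and below $T_c$. The inverse pair correlation function in $\mathbf q$-space has the same accuracy, uniformly in $\mathbf q$, for $T/T_c-1\ge d^{-k}$ with any fixed $k$. For the zero-field inverse susceptibility the estimate holds at all $T>T_c$. It follows that $T_c$ has an asymptotic expansion in $1/d$ to all orders, which for $S=\pm1$ is the Fisher–Gaunt series. For $S=\pm1$ the exact leading error of the two-particle approximation is also found.

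## 1. Introduction

Magnets, alloys and hydrogen-bonded ferroelectrics are often described by Ising-type models, few of which can be solved exactly. Cluster methods [1,2] replace the lattice by small groups of sites in self-consistent fields. Levitskii and Sorokov [1] developed such a method for correlation functions (CFs) at arbitrary spin. Within the two-particle cluster approximation (TPCA) they found the pair CF of the hypercubic lattice in $\mathbf q$-space. Their expression is exact for $d=1$. For $d\ge2$ they gave no estimate of its error.

Later works treated linear response in the Bethe approximation [3], loop corrections to it [4], and plaquette clusters in arbitrary dimension [5]. A related scheme is the expansion at fixed magnetization [6]. Already in 1964 Fisher and Gaunt [7] had derived a formal series for the critical coupling of the model with $S=\pm1$,
$$\frac1{zK_c}=1-\frac1z-\frac4{3z^2}-\frac{13}{3z^3}-\dots,\qquad z=2d. \tag{1.1}$$
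Butera and Pernici [8] extended it to twelfth order. They noted that such a series had been shown to be asymptotic only for the spherical model. None of these schemes bounds its remainder near the transition.

The rigorous results reach only the first terms. In [9,10] the magnetization was shown to approach its mean-field value as $d\to\infty$. Fisher's inequality [11] and the infrared bound [12] give $zK_c=1+z^{-1}+O(z^{-2})$, with the next coefficient between $7/3$ and $3$. In a study of $d=3$, Qiu [13] recently sharpened the infrared bound. Carried over to large $d$, that bound would close the gap at order $z^{-2}$. The works [14,15] concern the mean-field decay of the pair CF rather than its expansion. Expansions of the critical point to all orders are known for self-avoiding walks and percolation, through the lace expansion [16,17]. We know of no such result for the Ising model.

In the present work we bound the error of the cluster approximation of every order, for arbitrary spin and in an external field, and we prove that (1.1) is asymptotic. Several ingredients are borrowed:

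- the control of the local field by the infrared bound [9,10];
- the Ding–Song–Sun inequality [18] and Callen's identity [19];
- martingale estimates of the kind used in [20];
- induction on the order in $1/d$, as in [16,17].

The new steps are a finite reduction procedure, which shows that the quantities of interest are nearly polynomial in the coupling, and the identification of these polynomials at high temperature.

Section 2 sets up the cluster expansion. Section 3 derives the error bounds (Theorems 1 and 2). Section 4 treats the phase transition (Theorem 3). Section 5 gives explicit results for $S=\pm1$.

## 2. Statement of the cluster expansion at fixed magnetization

### 2.1. The model

Let $S_x\in\{-M,-M+2,\dots,M\}$ for $x\in\mathbb Z^d$, and
$$-\beta\mathcal H=K\sum_{(xy)}S_xS_y+h\sum_xS_x,\qquad K,h\ge0, \tag{2.1}$$
where $(xy)$ runs over nearest-neighbour links. The average $\langle\cdot\rangle$ refers to the infinite-volume state with plus boundary conditions. We write
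$$b=zK,\quad \varepsilon=z^{-1/2},\quad m=\langle S_0\rangle,\quad s_x=S_x-m,$$
$$G(x)=\langle s_0s_x\rangle,\qquad \hat G(\mathbf q)=\sum_xG(x)e^{i\mathbf qx}.$$
The matrix $D(x,y)$ equals $1/z$ for neighbours and $0$ otherwise, so that $\hat D(\mathbf q)=d^{-1}\sum_i\cos q_i$. The magnetization of one free spin in a field $\tau$ is $\mu(\tau)$. We put $\theta=\mu^{-1}(m)$ and $v=\mu'(\theta)$.

Each $S_x$ can be represented as a sum of $M$ ferromagnetically coupled spins $\sigma=\pm1$ [21]. The standard ferromagnetic theory therefore applies [22]. The state is translation invariant, ergodic and right-continuous in $h$, and for $h>0$ it is the only Gibbs state.

Let $K_c$ be the threshold for spontaneous magnetization, and $b_c=zK_c$. For $K<K_c$ let $G_0$ be the pair CF at $h=0$, and $\chi_0=\sum_xG_0(x)$. Then $\chi_0$ is finite and diverges as $K\uparrow K_c$ [23].

We fix arbitrary $B>0$ and $m_0<M$, and assume throughout that
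$$0\le b\le B,\qquad 0\le m\le m_0,\qquad d\ge d_0. \tag{2.2}$$
The threshold $d_0$, the positive constants $c,C$ and the constants in $O(\cdot)$ may depend on $M,B,m_0$ and on the fixed integer orders involved. They never depend on $d,b,m,\mathbf q$ or the positions of sites.

We study three quantities as functions of $b$ and $m$:
$$Q=h,\qquad Q=\langle S_{x_1}\cdots S_{x_p}\rangle,\qquad Q=1/\hat G(\mathbf q)\quad(K<K_c). \tag{2.3}$$
The *marked sites* are $x_1,\dots,x_p$ in the second case and the origin in the other two.

### 2.2. Clusters and graphs

Take finitely many sites with arbitrary link couplings $K_e$ and fields $h_x$, and add a term $\lambda S_{x_1}\cdots S_{x_p}$ to the exponent. The magnetizations $m_x\in(-M,M)$ determine the fields uniquely and analytically. The Legendre transform $\Gamma=\sum_xh_xm_x-\ln Z$ satisfies
$$\frac{\partial\Gamma}{\partial m_x}=h_x,\quad \frac{\partial^2\Gamma}{\partial m_x\partial m_y}=(G^{-1})_{xy},\quad \frac{\partial\Gamma}{\partial K_{xy}}=-\langle S_xS_y\rangle,\quad \frac{\partial\Gamma}{\partial\lambda}=-\langle S_{x_1}\cdots S_{x_p}\rangle. \tag{2.4}$$

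For a finite set of links $H$, put $K_e=K$ on $H$, $K_e=0$ elsewhere, $\lambda=0$ and all $m_x=m$. Let $Q_H$ be the resulting value of $h_0$, of the moment, or of $\sum_x(G^{-1})_{0x}e^{i\mathbf qx}$. The cluster approximation of order $L\ge1$ is
$$Q^{(L)}=\sum_{|H|\le L}W_H,\qquad W_H=\sum_{H'\subset H}(-1)^{|H\setminus H'|}Q_{H'}. \tag{2.5}$$
For $M=L=1$ this is the TPCA of [1], as shown in section 5.

The Taylor coefficients of $\Gamma$ in the couplings are labelled by graphs with multiple links. We regard $\lambda$ as the coupling of one extra link joining all of $x_1,\dots,x_p$. Only connected graphs occur, because $\Gamma$ is additive over independent subsystems. Each coefficient depends only on the magnetizations at the sites of its graph.

Call an ordinary link $(xy)$ a *bridge* if it has multiplicity one and its removal separates $x$ from $y$. A graph with a bridge and at least one other link has zero coefficient (cf. [6,24]). Indeed, switch off all couplings outside the graph. At $K_{xy}=0$ the spins $S_x,S_y$ are then independent. Hence $\partial\Gamma/\partial K_{xy}=-m_xm_y$, which does not depend on the other couplings.

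By (2.4), each $Q$ has a formal series $\sum_gc_gK^{|g|}$ over graphs $g$ of ordinary links, with $c_g=O(1)$ at fixed $|g|$. For $\ell\ge2$,
$$\#\{g:\ |g|=\ell,\ c_g\ne0\}\le Cz^{\lfloor\ell/2\rfloor}. \tag{2.6}$$

This kind of count is familiar from [7,8]. To prove it, call a coordinate direction special if two marked sites at lattice distance at most $\ell$ differ in it. There are at most $C$ special directions. Suppose that $g$ uses some direction exactly once, in a link $e$. Then $e$ lies on no cycle of $g$. Since $e$ is not a bridge, it lies on a path of $g$ between two marked sites, so its direction is special. Thus $g$ uses at most $\lfloor\ell/2\rfloor$ other directions. Every component of $g$ contains a marked site, so each choice of directions admits at most $C$ graphs. This proves (2.6).

Consequently the Taylor polynomials
$$Q^{[N]}(b)=\sum_{\ell\le N}Q_\ell b^\ell,\qquad Q_\ell=z^{-\ell}\sum_{|g|=\ell}c_g,$$
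have coefficients
$$|Q_\ell|\le Cz^{-\lceil\ell/2\rceil}\le C\varepsilon^\ell\qquad(\ell\ge2). \tag{2.7}$$

The series of $W_H$ consists of the graphs whose set of distinct links is exactly $H$. The sum (2.5) has at most $Cz^L$ nonzero terms, of finitely many isomorphism types. Truncating each at order $K^N$ therefore costs $O(z^{L-N-1})$ in total. The graphs missing from (2.5) have $\ell\ge L+1$, and (2.6) bounds their number. Hence, for $N\ge2L+2$,
$$Q^{(L)}-Q^{[N]}=O(z^{-\alpha_L}),\qquad \alpha_L=\lfloor L/2\rfloor+1. \tag{2.8}$$
For $h$ and $1/\hat G$ we may take $\alpha_1=2$, since a lattice graph without bridges that has two distinct links has $\ell\ge4$.

### 2.3. The high-temperature region

We need convergence of the series only for small $b$, but uniformly in $d$. Consider a torus with complex $b$ and with complex fields $h_x$ in a small fixed disc around $\theta$. Expanding in $e^{KS_xS_y}-1$ gives a gas of connected link sets. A set of $\ell$ links has activity at most $(C|b|/z)^\ell$, and at most $(2ez)^\ell$ such sets contain a given site. The Kotecký–Preiss criterion [25] thus holds in a disc of $b$ independent of $d$ and of the torus. In this domain the moments of any fixed order are holomorphic and bounded by $C$.

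By the Schwarz lemma, $\langle S_x\rangle-\mu(h_x)=O(b)$. By Cauchy's estimate, the Jacobian of this difference has absolute row sums $O(b)$ on a smaller polydisc. The contraction principle then gives the $h_x$ as bounded holomorphic functions of $b$ and the $m_y$. This holds for $|b|<2b_0$ and $\max_y|m_y-m|<c$, where $0<b_0\le\min(1,B)$ is independent of $d$. Cauchy's estimate also gives
$$\sum_y|\partial h_x/\partial m_y|\le C,\qquad \sum_y|\partial m_x/\partial h_y|\le C.$$

So at $m_y\equiv m$ each $Q$ is holomorphic and bounded in $|b|<2b_0$. On a large torus its first Taylor coefficients are the $Q_\ell$. The convergent expansion permits the infinite-volume limit. For every $m\le m_0$ and $0\le b\le b_0$ we obtain a state with magnetization $m$, and
$$|Q-Q^{[N]}(b)|\le Cb^{N+1},\qquad \chi_0\le C. \tag{2.9}$$

## 3. Equation of state and correlation functions for arbitrary spin

### 3.1. The main estimates

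Given all other spins, $S_x$ is a free spin in the field
$$h+b(DS)_x=\theta+\rho+b(Ds)_x,\qquad \rho=h+bm-\theta.$$
In particular
$$\mu(\theta)=\langle\mu(\theta+\rho+b(Ds)_0)\rangle. \tag{3.1}$$
Since $\mu$ is increasing, $|\rho|\le2bM$. Thus all local fields are bounded.

**Covariances.** Let $K<K_c$. We use the following case of [18, Theorem 1.1]. Consider a finite ferromagnet of spins $\pm1$ in arbitrary, possibly infinite, fields. Changing the imposed value of $\sigma_i$ from $-1$ to $+1$ raises the mean of $\sigma_j$ by at most twice the zero-field correlation of $\sigma_i$ and $\sigma_j$. The change is nonnegative by the FKG inequality.

Let $V$ be a finite set of sites, and reveal its $M|V|$ constituent spins one at a time. Let $y_i$ be the site of the $i$-th spin. Let $\Delta_iF$ be the change in the conditional mean of $F$ at that step. Spins already revealed act as infinite fields. The stated inequality and Griffiths' inequalities give
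$$|\Delta_iS_x|\le2G_0(x-y_i), \tag{3.2}$$
first in finite volume and then in the limit.

If $F$ depends only on the spins in $V$, orthogonality of the increments gives $\langle Fs_x\rangle=\sum_i\langle\Delta_iF\,\Delta_iS_x\rangle$. Summing over $x$ and applying the Cauchy–Schwarz inequality, we find
$$\sum_x|\langle Fs_x\rangle|\le2\chi_0\,(M|V|)^{1/2}\|F\|_2, \tag{3.3}$$
where $\|F\|_k=\langle|F|^k\rangle^{1/k}$. We also have
$$c\le\hat G(\mathbf q)\le C\chi_0. \tag{3.4}$$
The upper bound is (3.3) with $F=s_0$. For the lower bound, condition on one sublattice. The spins of the other become independent, with variances bounded below. Using both sublattices gives $\langle|\sum a_xs_x|^2\rangle\ge c\sum|a_x|^2$.

**Averaged spins.** We now show, in the whole range (2.2), that for fixed $n$ and $k$
$$\|(D^ns)_y\|_k\le C\varepsilon^n. \tag{3.5}$$
The steps of a closed walk can be grouped into opposite pairs, so $D^{2n}(0,0)\le Cz^{-n}$.

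Let $b\le b_0$. By (3.2) and (2.9),
$$\sum_i\|\Delta_i(D^ns)_y\|_\infty^2\le4M\chi_0^2\,D^{2n}(0,0)\le Cz^{-n},$$
and Azuma's inequality gives (3.5).

Let $b\ge b_0$. Gaussian domination [12] states that, for real finitely supported $a$ with $\sum a_x=0$,
$$\Big\langle\exp\sum_xa_xS_x\Big\rangle\le\exp\Big(\frac1{2b}\int\frac{|\hat a|^2}{1-\hat D}\Big), \tag{3.6}$$
where $\int$ is the normalized integral over the Brillouin zone. Its version on even tori holds for any single-spin weight. It passes to our state by uniqueness when $h>0$, and by right-continuity when $h=0$.

Take for $a$ a multiple of the difference between $D^n(y,\cdot)$ and the uniform distribution on a box, and let the box grow. By ergodicity and dominated convergence, $(D^ns)_y$ is sub-Gaussian with variance parameter
$$\frac1b\int\frac{\hat D^{2n}}{1-\hat D}\le\frac1{b_0}\Big(D^{4n}(0,0)\int(1-\hat D)^{-2}\Big)^{1/2}\le Cz^{-n}.$$
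Here we used that $\hat D$ is the average of its five-dimensional versions over all sets of five coordinates. By convexity, $\int(1-\hat D)^{-2}$ is at most its finite value at $d=5$. This proves (3.5).

From (3.1) and (3.5) it follows that $\rho=O(\varepsilon)$.

### 3.2. Reduction of the spin products

Put $u=\rho/\varepsilon=O(1)$. For $n\ge1$ we call
$$\xi_n(y)=\varepsilon^{-1}(D^ns)_y$$
a *chain* of length $n$. The local field at $x$ is $\theta+\varepsilon w_x$, where $w_x=u+b\,\xi_1(x)$. A *monomial* is a product of site factors and chains,
$$X=\prod_{x\in V}s_x^{k_x}\prod_{j=1}^r\xi_{n_j}(y_j).$$
Its *type* is the list of the $k_x$ and $n_j$. Constants may now depend on the type.

We study the mean $\langle X\rangle$ and, for $K<K_c$, the response
$$\Phi(X)=\varepsilon\sum_xe^{i\mathbf qx}\langle Xs_x\rangle .$$
A chain of length $n$ involves at most $z^n$ sites. Hölder's inequality, (3.5) and (3.3) therefore give
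$$\|X\|_2\le C\varepsilon^{\sum_j(n_j-1)},\qquad |\Phi(X)|\le C\chi_0\,\varepsilon^{\sum'_j(n_j-1)}. \tag{3.7}$$
The prime means that one longest chain is omitted, since its smallness is spent on the factor $\varepsilon|V|^{1/2}$ coming from (3.3). Both bounds remain true if $X$ is multiplied by a function of one $w_x$ that is bounded by a fixed power of $|w_x|$.

Call a polynomial in $(b,u)$ *regular* if its degree and coefficients are bounded by $C$, and its coefficients are determined by $d$, $m$, $\mathbf q$ and the positions of the sites. We shall prove that for every monomial and every $N\ge0$ there are regular polynomials $P,P',P''$ such that
$$\langle X\rangle=P+O(\varepsilon^N), \tag{3.8a}$$
$$\Phi(X)=P'\hat G(\mathbf q)+P''+O(\varepsilon^N\chi_0). \tag{3.8b}$$
We prove (3.8a) for all $N$ first and (3.8b) afterwards. The two proofs use the same identities and are written together.

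A *combination* will mean a sum of monomials of boundedly many types, multiplied by regular polynomials whose coefficients have total absolute sum at most $C$. Either relation (3.8) extends from monomials to combinations. An average of combinations with weights $D^n(y,x)$ is again a combination.

**The one-site identity.** Let $\varphi_k(\tau)$ be the mean of $(S-m)^k$ for a free spin in the field $\tau$. The conditional mean of $s_x^k$ given all other spins is
$$\bar\varphi=\varphi_k(\theta+\varepsilon w_x)=\sum_{i=0}^N\frac{\varphi_k^{(i)}(\theta)}{i!}\,\varepsilon^iw_x^i+O(\varepsilon^{N+1}|w_x|^{N+1}). \tag{3.9}$$
By the remark after (3.7), the remainder times any combination falls within the errors of (3.8), even after division by $\varepsilon$. We omit such remainders below.

Let $F$ be a monomial with no site factor at $x$. Let $F^x$ be obtained from it by setting $s_x=0$ inside the chains. Then
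$$s_x^kF=\bar\varphi F+(s_x^k-\bar\varphi)(F-F^x)+Y_x,\qquad Y_x=(s_x^k-\bar\varphi)F^x. \tag{3.10}$$
Writing $F_I$ for $F$ with the chains $j\in I$ deleted, we have
$$F-F^x=\sum_{I\ne\emptyset}(-1)^{|I|+1}\Big(\prod_{j\in I}\varepsilon^{-1}D^{n_j}(y_j,x)\Big)s_x^{|I|}F_I. \tag{3.11}$$
Since $D^n(y,x)\le\varepsilon^2$ for $n\ge1$, this is $\varepsilon$ times a combination with fewer chains than $F$.

The term $Y_x$ has zero conditional mean given the spins other than $S_x$. Hence
$$\langle Y_x\rangle=0,\qquad \Phi(\varepsilon^{-1}Y_x)=e^{i\mathbf qx}\langle Y_xs_x\rangle. \tag{3.12}$$
So $\varepsilon^{-1}Y_x$ satisfies (3.8a) trivially. Once (3.8a) is known it also satisfies (3.8b), with $P'=0$, because $Y_xs_x$ is a combination.

**The induction.** For $N=0$ the claim is (3.7). Assume it at order $N-1$ for all types. Then $\varepsilon$ times any combination satisfies it at order $N$. At order $N$ we use a second induction, on the number of chains $r$, and two operations.

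The first operation removes a site factor. By (3.9)–(3.11),
$$s_x^kF=\varphi_k(\theta)F+\varepsilon\cdot(\text{combination})+Y_x.$$
Thus $s_x^kF$ satisfies the claim if $F$ does. Repeating this, we may assume that $X$ consists of its $r$ chains only. If $r=0$, then $X=1$ and the claim holds.

The second operation lengthens a chain. Write
$$X=\xi_n(y)F=\varepsilon^{-1}\sum_xD^n(y,x)\,s_xF$$
and apply (3.10) with $k=1$. Since $\varphi_1(\theta)=0$ and $\varphi_1'(\theta)=v$, we obtain
$$\begin{aligned}X={}&vb\,\xi_{n+1}(y)F+vuF+\varepsilon^{-1}\sum_xD^n(y,x)\,s_x(F-F^x)\\&+\varepsilon\cdot(\text{combination})+\varepsilon^{-1}\sum_xD^n(y,x)\,Y_x.\end{aligned} \tag{3.13}$$
The second and third terms are combinations with fewer than $r$ chains. The fourth is covered by the induction on $N$, and the fifth by (3.12). Thus $X$ satisfies the claim if $\xi_{n+1}(y)F$ does.

For (3.8a) we lengthen one chain until its length is at least $N+1$. By (3.7) the resulting monomial has mean $O(\varepsilon^N)$. For (3.8b) with $r\ge2$ we do the same to two chains, and (3.7) gives $O(\varepsilon^N\chi_0)$. For $r=1$ we have exactly
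$$\Phi(\xi_n(y))=e^{i\mathbf qy}\hat D(\mathbf q)^n\,\hat G(\mathbf q). \tag{3.14}$$
Each reduction involves finitely many types, so all constants are finite. This completes the proof of (3.8).

### 3.3. Polynomial form of the equation of state and of the pair CF

We first eliminate $u$. Expand the identity $\langle\varphi_1(\theta+\varepsilon w_0)\rangle=0$, and use $\langle\xi_1(0)\rangle=0$ and (3.8a). This gives
$$u=\varepsilon P(b,u)+O(\varepsilon^N)$$
with a regular $P$. The map $u\mapsto\varepsilon P(b,u)$ has Lipschitz constant $O(\varepsilon)$ on bounded sets. After $N$ iterations starting from zero we get
$$u=u_N(b)+O(\varepsilon^N), \tag{3.15}$$
where $u_N$ is a regular polynomial in $b$ alone. Hence $h=\theta-bm+\varepsilon u$ is a regular polynomial in $b$ up to $O(\varepsilon^N)$. By (3.8a), so is every moment.

For the pair CF, split $s_0$ into its conditional mean and the rest:
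$$\hat G(\mathbf q)=\varepsilon^{-1}\Phi\big(\varphi_1(\theta+\varepsilon w_0)\big)+\langle\mu'(\theta+\varepsilon w_0)\rangle.$$
Expand both terms in $\varepsilon w_0$. Apply (3.14) to the linear part of the first term, and (3.8) and (3.15) to the remaining parts. The result is
$$\big(1-vb\hat D(\mathbf q)-\varepsilon P'(b)\big)\hat G(\mathbf q)=v+\varepsilon P''(b)+O(\varepsilon^N\chi_0) \tag{3.16}$$
with regular $P',P''$. Now divide by $(v+\varepsilon P'')\hat G(\mathbf q)$ and expand $(v+\varepsilon P'')^{-1}$ to order $N$.

Thus for each quantity (2.3) and each $N$ there is a regular polynomial $P_N(b)$ with
$$|Q-P_N(b)|\le C\varepsilon^NR. \tag{3.17}$$
Here $R=1$ for $h$ and the moments, and $R=\chi_0/\hat G(\mathbf q)\ge c$ for the inverse pair CF.

### 3.4. Accuracy of the cluster approximations

At fixed $m$ the same polynomial $P_N$ serves for all $b$. It can therefore be identified at high temperature, where $R\le C$ by (2.9) and (3.4).

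Let $N\ge2$, let $\nu\ge N$ be a $d$-independent integer bound on the degree of $P_N$, and put $\delta=b_0\varepsilon^{1/\nu}$. On $[0,\delta]$, estimate (2.9) gives $Q-Q^{[\nu N]}=O(\varepsilon^N)$, and (2.7) gives $Q^{[\nu N]}-Q^{[N]}=O(\varepsilon^N)$. Together with (3.17), this shows that
$$|P_N(b)-Q^{[N]}(b)|\le C\varepsilon^N\qquad(0\le b\le\delta).$$
The difference is a polynomial of degree at most $\nu$. By Lagrange interpolation, its maximum on $[0,B]$ exceeds its maximum on $[0,\delta]$ by a factor of at most $C\delta^{-\nu}\le C\varepsilon^{-1}$. Returning to (3.17), we obtain
$$|Q-Q^{[N]}(b)|\le C\varepsilon^{N-1}R \tag{3.18}$$
in the whole range (2.2). Since $N$ is arbitrary, (2.8) and (3.18) prove the following results.

**Theorem 1.** *For every $L\ge1$ and $p\ge1$, throughout the range (2.2), including the critical point and the ordered phase,*
$$|h-h^{(L)}|\le Cz^{-\alpha_L},\qquad \big|\langle S_{x_1}\cdots S_{x_p}\rangle-\langle S_{x_1}\cdots S_{x_p}\rangle^{(L)}\big|\le Cz^{-\alpha_L}. \tag{3.19}$$
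*The approximations are evaluated at the true magnetization $m$.*

**Theorem 2.** *For every $L\ge1$ and $N\ge1$, all $K<K_c$ in the range (2.2), and all $\mathbf q$,*
$$\Big|\frac1{\hat G(\mathbf q)}-\Big(\frac1{\hat G(\mathbf q)}\Big)^{(L)}\Big|\le Cz^{-\alpha_L}+Cz^{-N}\frac{\chi_0}{\hat G(\mathbf q)}. \tag{3.20}$$

At $h=0$, $\mathbf q=0$ the last ratio equals one. For the inverse susceptibility the bound is therefore uniform up to the critical point.

## 4. Application to the phase transition

### 4.1. The critical temperature

Let $h=0$, $\mathbf q=0$ and $K<K_c$. Then $m=0$, $R=1$ and $v=v_0=M(M+2)/3$. We take $B=2/v_0$.

The coefficients $c_g$ are now rational, being rational polynomials in $1/v_0$ and the cumulants of a free spin. Group the graphs with $\ell\ge2$ links by the number $j\le\ell/2$ of directions that they use. Each group contributes $\binom dj$ times a number independent of $d$. So $\sum_{|g|=\ell}c_g$ is a rational polynomial in $z$ of degree at most $\lfloor\ell/2\rfloor$. By (3.18), for every $n$,
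$$\frac1{\chi_0}=\Psi_n(b)+O(z^{-n-1}),\qquad \Psi_n(b)=\frac1{v_0}-b+\sum_{j=1}^n\frac{p_j(b)}{z^j}. \tag{4.1}$$
The $p_j$ are rational polynomials independent of $d$ and $n$.

For large $d$ we have $\Psi_n'\le-1/2$ on $[0,B]$ and $\Psi_n(B)<-c$. Since $\chi_0>0$, this forces $b_c\le B$. Letting $b\uparrow b_c$ in (4.1) gives $\Psi_n(b_c)=O(z^{-n-1})$. Thus $b_c$ lies within $O(z^{-n-1})$ of the root of $\Psi_n$. By the implicit function theorem this root is analytic in $1/z$, with rational Taylor coefficients.

The same facts give $1/\chi_0\ge(b_c-b)/2-Cz^{-n-1}$. Taking $n=k$, we find $\chi_0\le Cz^k$ for $b\le b_c-z^{-k}$. By (3.4), the last term of (3.20) is then negligible when $N$ is large. We have proved the following.

**Theorem 3.** *For every spin $M$ there are rational numbers $a_j$ such that, for every $n$,*
$$v_0\,zK_c=1+\sum_{j=1}^na_jz^{-j}+O(z^{-n-1}). \tag{4.2}$$
*They are obtained by setting the high-temperature series of $1/\chi_0$ to zero, order by order in $1/z$. Moreover, for every $L$ and $k$, uniformly in $\mathbf q$, $m\le m_0$ and $b\le b_c-z^{-k}$,*
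$$\frac1{\hat G(\mathbf q)}=\Big(\frac1{\hat G(\mathbf q)}\Big)^{(L)}+O(z^{-\alpha_L}). \tag{4.3}$$

For $M=1$ this is the rule by which the coefficients in [7,8] were computed. Their series is therefore the true asymptotic expansion of the critical temperature.

### 4.2. The spontaneous magnetization

Fix $b>1/v_0$ and take $B\ge b$. Since $\mu$ is strictly concave for positive fields, $\theta(m)-bm$ has a single positive zero $m_1$. This zero is simple, and the function is negative on $(0,m_1)$.

For $0<h\le1$ the magnetization is continuous in $h$ and at most $m_0=\mu(1+BM)$. By Theorem 1 and (2.7)–(2.8), it satisfies $\theta(m)-bm=h+O(1/z)$. For large $d$ it therefore exceeds $m_1$ at $h=1$ and never equals $m_1/2$. Its limit at $h=0$ must then be $m_1+O(1/z)$.

Near $m_1$ we have $dh^{(L)}/dm=(1/\hat G(0))^{(L)}=\theta'(m)-b+O(1/z)\ge c$. Hence, by (3.19), the spontaneous magnetization differs by $O(z^{-\alpha_L})$ from the root of $h^{(L)}(m)=0$ near $m_1$.

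## 5. The Ising model. Two-particle and ring clusters

### 5.1. The error of the two-particle approximation

Let $M=1$, so that $v=1-m^2$. Let $f$ be the correlation coefficient of the two spins of an isolated link, each with magnetization $m$. Inverting their $2\times2$ covariance matrix in (2.5) gives
$$\Big(\frac1{\hat G(\mathbf q)}\Big)^{(1)}=\frac{1+(z-1)f^2-zf\hat D(\mathbf q)}{v(1-f^2)}. \tag{5.1}$$
This is the reciprocal of formula (3.29) of [1]. Likewise, $h=h^{(1)}$ is the TPCA equation of state.

For $M=1$ the magnetization of a site fixes its distribution. If two link sets share exactly one site $x$, their Gibbs measures can therefore be glued along $S_x$. This gives $\Gamma_{H_1\cup H_2}=\Gamma_{H_1}+\Gamma_{H_2}-\Gamma_x$, where $\Gamma_x$ refers to the free spin. So graphs with an articulation point do not contribute.

The only graph with $\ell\le4$ missing from the TPCA is then the square. On the open chain $1234$ the Markov property gives $\langle s_1s_4\rangle=K_{12}K_{23}K_{34}\prod_i(1-m_i^2)$ to lowest order. By (2.4), each square contributes $-K^4\prod_i(1-m_i^2)$ to $\Gamma$.

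There are $z(z-2)/2$ squares through the origin. The sum of $e^{i\mathbf qx}$ over their other corners is $z^2(\hat D+\hat D^2/2)+O(z)$. Graphs with $\ell\ge5$ contribute $O(z^{-3})$ by (2.6). Differentiating with respect to the magnetizations and using (3.18), we obtain
$$h-h^{(1)}=\frac{b^4}{z^2}\,mv^3+O(z^{-3}), \tag{5.2}$$
$$\frac1{\hat G(\mathbf q)}-\Big(\frac1{\hat G(\mathbf q)}\Big)^{(1)}=\frac{b^4}{z^2}\Big[v^3-2m^2v^2\big(2\hat D(\mathbf q)+\hat D(\mathbf q)^2\big)\Big]+O(z^{-3}). \tag{5.3}$$
Relation (5.2) holds in the whole range (2.2), and (5.3) in the range of (4.3).

The exponent $\alpha_1=2$ is therefore sharp. Formula (5.1) is linear in $\hat D(\mathbf q)$, and (5.3) shows that for $m\ne0$ this form fails at order $z^{-2}$.

### 5.2. The susceptibility and the first terms for $T_c$

Let $m=0$, $\mathbf q=0$, $t=\tanh K$ and $L=6$. The contributing clusters are the link, the square and the hexagons.

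For a ring of $n$ links the CF at distance $j$ is $(t^j+t^{n-j})/(1+t^n)$. Summing over $j$ gives
$$Q_H=\frac{1-t}{1+t}\cdot\frac{1+t^n}{1-t^n}.$$
The weights of the proper subsets of the ring add up to $(1-t)/(1+t)$. Hence
$$W_H=\frac{1-t}{1+t}\cdot\frac{2t^n}{1-t^n}.$$

The number of hexagons through the origin is $2z^3+O(z^2)$. Indeed, six steps can be grouped into opposite pairs in four ways if cyclically adjacent steps are not paired, and each hexagon has two orientations. Theorem 2 now gives, for all $K<K_c$,
$$\frac1{\chi_0}=\frac{1-(z-1)t}{1+t}+z(z-2)t^4(1-2t)+4z^3t^6+O(z^{-4}). \tag{5.4}$$
As $K\uparrow K_c$ this yields $(z-1)t_c=1+z^{-2}+5z^{-3}+O(z^{-4})$, and therefore
$$zK_c=1+\frac1z+\frac7{3z^2}+\frac8{z^3}+O(z^{-4}). \tag{5.5}$$
Its reciprocal is (1.1). The TPCA value $\frac z2\ln\frac z{z-2}$ is too small by $z^{-2}+O(z^{-3})$.

## 6. Conclusion

The cluster approach of [1] was known to be exact on tree-like lattices. We have shown that on hypercubic lattices it is the first step of a scheme whose error is smaller than any given power of $1/d$ once the clusters are large enough. This holds for arbitrary spin and in an external field. The equation of state and the site-space CFs are controlled on both sides of the transition, and the critical temperature has an asymptotic expansion to all orders.

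The constants are not evaluated, so no numerical bound follows for $d=3$. The estimate in $\mathbf q$-space rests on (3.3) and is restricted to $T>T_c$. Except at $h=0$, $\mathbf q=0$, it also excludes a window above $T_c$ of relative width $d^{-k}$, with $k$ arbitrary. The relaxational dynamics, the biquadratic interaction and the $KD_2PO_4$ model considered in [1] are not treated here.
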